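# Percolation of Arbitrary Finite-Range Correlated Nested Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random networks pruned by an arbitrary rule of finite range, in which the fate of a node or link may depend in any way on a neighborhood of fixed radius. Under a third moment condition on the degrees, a single number decides whether the pruned network is subcritical, critical or supercritical. At criticality all clusters are finite, and their size distribution follows a power law with exponent $3/2$, with explicit amplitude and lattice factors. No independence, monotonicity, irreducibility or analyticity is assumed. For a network with a giant component, this law holds for all critical finite-range rules if and only if $\langle k^3\rangle<\infty$.

## I. Introduction

The way a network falls apart depends on how the deleted nodes are chosen. When they are chosen independently, at random or according to their degree, generating functions locate the threshold and describe the clusters [1–3]. At the threshold, the probability $\pi_s$ that a node lies in a cluster of $s$ nodes decays as $s^{-3/2}$, unless the degrees are too heavy-tailed [4, 5]. Corominas-Murtra [6] derived this exponent for all *uncorrelated nested subgraphs*, in which survival is governed by a function of the degree. That derivation assumes an analytic expansion at the critical point and treats the influence of neighbors only on average. It leaves correlated pruning as an open problem.

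Several correlated models have been studied since. Goltsev, Dorogovtsev and Mendes [7] treated degree correlations between adjacent nodes of the target network. Cirigliano, Castellano and Timár [8] solved extended-range percolation and found ordinary exponents when the third moment is finite, while other exponents occur for heavier tails [8, 9]. Riordan and Warnke [10] proved the $3/2$ law for a different dependent class, the bounded-size Achlioptas processes. For removal by a general finite-radius centrality, van der Hofstad and Pandey [11] identified the local limit and bounded the giant component from above. For general finitely dependent percolation on trees, bounds on the threshold are known [12]. I know of no earlier result that determines the critical cluster size distribution for general local rules.

A local rule gives rise to a multitype branching process, but this does not settle the exponent. The usual square-root theorems require irreducibility, and reducible systems have other exponents [13]. For instance, attaching a critical tree to each node of another critical tree gives $\pi_s\asymp s^{-5/4}$. A critical process may also survive forever along a single line. Furthermore, the types here form a continuum and the degrees are unbounded.

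This paper shows that no finite-range rule can produce either anomaly. Single lines are excluded by adapting round elimination, the method of Brandt et al. [14] for sinkless orientations, which is related to the games of Marks [15]. Chains of critical types are then excluded by the symmetry that reverses a path. The threshold is given by an operator, in the spirit of [16], and the asymptotics of $\pi_s$ follow from a singularity analysis [17] that uses only two derivatives.

## II. Correlated Nested Subgraphs

### A. Definitions and results

Let $\{p_k\}$ be a degree distribution with $0<\langle k\rangle<\infty$ and $p_0+p_2<1$. The second condition excludes only networks of isolated nodes and cycles. As in [1, 2, 6], we work in the limit of infinite size. The configuration model is then described by the tree $T$ whose root $o$ has degree law $p_k$ and whose other nodes have independent degrees with law $kp_k/\langle k\rangle$ [18].

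Each node carries an independent uniform mark in $[0,1]$. A mark can be split into countably many independent ones, so marks also provide independent coins for the edges.

Deleting an oriented edge $e$ leaves two half-trees, rooted at its tail and at its head. *Layer $j$* of a half-tree lists the marks, degrees and parents of its nodes at depth $j$. Fix $r\ge1$. The *type* of $e$ is $t_e=(x,y)$, where $x$ and $y$ consist of layers $0,\dots,r$ of the tail and head half-trees. The reversed edge $\bar e$ has type $Jt_e=(y,x)$.

Under the *edge law*, the half-trees are independent and all degrees have law $kp_k/\langle k\rangle$. Let $m$ be the resulting law of the type. We use three standard consequences of unimodularity [19]:

- The expected sum of a function over the edges leaving $o$, or entering $o$, is $\langle k\rangle$ times its mean under the edge law.
- An event that is null under the edge law almost surely occurs at no edge of $T$.
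- In a finite cluster, the root is uniformly placed.

Statements about types are understood up to $m$-null sets.

A *rule of range $r$* is any measurable set $S$ of types with $JS=S$. An edge is *open* if its type is in $S$. A node is removed by closing all its edges, a convention that affects only $\pi_1$.

Examples include the uncorrelated rules of [6], any fixed number of rounds of $K$-core pruning, and finite-radius centrality attacks. Another is the $K$-scaffold, which keeps the nodes of degree at least $K$ and their neighbors. Compositions of rules are again rules.

Our only hypothesis on the rule is the following. Some pairs (degree, mark) are declared *eligible*, both ends of every open edge are eligible, and
$$\sum_k k^3p_k\,\varphi(k)<\infty, \tag{1}$$
where $\varphi(k)$ is the probability that a node of degree $k$ is eligible. If $\langle k^3\rangle<\infty$, every rule qualifies. On a scale-free network, every rule that deletes all nodes above some degree qualifies.

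Let $\mathcal C$ be the open cluster of $o$, and put $\pi_s=\mathbf P(|\mathcal C|=s)$ and $\theta=\mathbf P(|\mathcal C|=\infty)$. By local convergence, $\pi_s$ is the limiting fraction of nodes in clusters of size $s$. With $W_n$ the number of nodes of $\mathcal C$ at distance $n$ from $o$, define
$$\rho=\limsup_{n\to\infty}(\mathbf EW_n)^{1/n}.$$

**Theorem 1.** *Assume (1). If $\rho<1$, then $\mathbf E|\mathcal C|<\infty$. If $\rho>1$, then $\theta>0$. If $\rho=1$, then $\theta=0$ and*
$$\pi_s=s^{-3/2}\Big(\sum_{a=1}^{\ell}d_a\alpha_a\,\mathbf 1\{s\equiv s_a \bmod d_a\}+o(1)\Big) \tag{2}$$
*for some integers $\ell\ge1$, $d_a\ge1$, $s_a$ and constants $\alpha_a>0$. In particular, $\mathbf P(|\mathcal C|\ge s)\sim 2s^{-1/2}\sum_a\alpha_a$.*

The amplitudes are given in (16). The lattice factors cannot be omitted: when all degrees are odd and nothing is pruned, every finite cluster has even size.

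**Theorem 2.**

*(a) Let $S_\lambda$, $0\le\lambda\le1$, be rules with a common range and a common eligible set satisfying (1). Suppose $m(S_\lambda\triangle S_{\lambda'})\to0$ as $\lambda'\to\lambda$. If $\lambda_c=\inf\{\lambda:\theta>0\}$ lies in $(0,1]$, then $\rho=1$ at $\lambda_c$, so (2) holds there.*

*(b) Take a rule satisfying (1) with $\rho>1$, and keep each open edge independently with probability $q$. The threshold is $q_c=1/\rho$. With $\varepsilon=q/q_c-1$, both $|\varepsilon|\,\mathbf E|\mathcal C|$ as $\varepsilon\uparrow0$ and $\theta/\varepsilon$ as $\varepsilon\downarrow0$ have finite positive limits.*

*(c) If $\langle k(k-1)\rangle>\langle k\rangle$ and $\langle k^3\rangle=\infty$, some uncorrelated rule has $\rho=1$ and $\mathbf P(|\mathcal C|\ge s)=o(s^{-1/2})$.*

Part (c) is a general form of the known heavy-tail anomaly [4]. It is included to show that the moment condition is sharp.

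### B. The transfer operator

The *children* $e_1,e_2,\dots$ of $e$ are the edges other than $\bar e$ that leave its head, ordered by the marks of their own heads. Given $t_e$, the type $t_i$ of $e_i$ is known except for the last layer of its head side, and these last layers are independent. The types of all descendants of $e_i$ depend only on $t_i$ and on fresh layers beyond it. The open descendants of an edge therefore form a branching process in which siblings have conditionally independent types.

Define
$$M_if(t)=\mathbf 1_S(t)\,\mathbf E[(\mathbf 1_Sf)(t_i)\mid t_e=t],\qquad M=\sum_iM_i,$$
$$Q(f,g)=\sum_{i\ne j}M_if\,M_jg,\qquad [f,g]=\int f(Jt)\,g(t)\,dm(t).$$
The form $[\cdot,\cdot]$ is bilinear and symmetric, but it is not positive definite.

The children of an edge entering $o$ are the remaining edges leaving $o$. Summing over distinct open edges $e,e',e''$ leaving $o$, we get
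$$\langle k\rangle[f,Mg]=\mathbf E\sum f(t_e)g(t_{e'}),\qquad 
\langle k\rangle[h,Q(f,g)]=\mathbf E\sum h(t_e)f(t_{e'})g(t_{e''}). \tag{3}$$
Thus $M$ is symmetric for $[\cdot,\cdot]$, and $[h,Q(f,g)]$ is symmetric in its three arguments.

Let $Z_j$ count the nodes at depth $j$ of the head half-tree whose strict ancestors in that half-tree are all eligible. This is a Galton–Watson process, with finite variance by (1). Let $\nu$ be its mean offspring number. The weight
$$V=Z_0+\dots+Z_{r+1}\ge1$$
is a function of $y$ alone. Since $x$ and $y$ are independent,
$$[V^2,V^2]=\Big(\int V^2dm\Big)^2<\infty. \tag{4}$$
Let $B\subset L$ be the function spaces with norms
$$\|f\|_B=\operatorname{ess\,sup}|f|/V,\qquad \|f\|_L=[V,|f|].$$
Then $V^2\in L$ and $|[f,g]|\le\|f\|_B\|g\|_L$. Put $N=2r+2$, and let $C$ denote constants that may change from line to line. We call an operator $K$ *dominated* if $|Kf|\le M|f|$ for all $f$.

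**Lemma 1.** *We have $MV\le CV$, $M(V^2)\le CV^2$, and $M^Nf\le[V,f]\,V$ for $f\ge0$. A dominated operator $K$ is bounded on $B$ and on $L$. Moreover, $K^N$ maps $L$ boundedly into $B$, and maps $B$ compactly into $L$.*

*Proof.* Let $\bar Mf(t)=\mathbf 1\{\text{head eligible}\}\,\mathbf E[\sum_if(t_i)\mid t]$. Then $M=\mathbf 1_S\bar M\mathbf 1_S$, and $\bar M$ is symmetric by the argument for (3).

If the head is eligible, then $\sum_iV(t_i)=Z_1+\dots+Z_{r+2}$. Given $t$, the last term is a sum of $Z_{r+1}$ independent offspring numbers. Hence $\bar MV\le CV$ and $\bar M(V^2)\le CV^2$. This gives boundedness on $B$, and symmetry gives it on $L$.

The type of an $N$th-generation descendant involves only the subtree of its ancestor node at depth $r+1$, which is independent of $t$. Thus $\bar M^Nf=c(f)Z_{r+1}$ for a number $c(f)$. By symmetry,
$$\nu^{r+1}c(f)=[1,\bar M^Nf]=[\bar M^N1,f]=\nu^{r+1}[Z_{r+1},f].$$
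If $\nu=0$, then $M=0$. Otherwise $c(f)=[Z_{r+1},f]$, which proves the bound on $M^N$.

Finally, $f\mapsto f/V$ identifies $B$ and $L$ with $L^\infty(\eta)$ and $L^1(\eta)$, where $d\eta=V(t)V(Jt)\,dm$ is a finite measure. The operator $K^N:L^1(\eta)\to L^\infty(\eta)$ has norm at most $1$, so it has a kernel bounded by $1$. It is therefore Hilbert–Schmidt on $L^2(\eta)$, and hence compact from $L^\infty(\eta)$ to $L^1(\eta)$. ∎

**Lemma 2.** *Let $K_n$ and $K$ be dominated, with $\|K_n-K\|_{B\to L}\to0$. Suppose $g_n$ is bounded in $L$ and $g_n-K_ng_n\to0$ in $L$. Then a subsequence converges in $L$ to some $g\in B$ with $Kg=g$.*

*Proof.* The functions $h_n=K_n^Ng_n$ are bounded in $B$. Both $g_n-h_n$ and $g_n-K_n^Nh_n$ tend to $0$ in $L$. By telescoping, so does $(K_n^N-K^N)h_n$. Compactness of $K^N$ gives a subsequential limit $g$ of $g_n$ and of $h_n$, so $g\in B$. Letting $n\to\infty$ in $h_n-K_nh_n\to0$ gives $Kg=g$. ∎

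We use the Krein–Rutman theorem in the following form [20]. Let $K$ be a positive operator on $B$ with a compact power and spectral radius $\lambda_0>0$. Then $\lambda_0$ is a pole of the resolvent, of some order $n$, and
$$P=\lim_{\lambda\downarrow\lambda_0}(\lambda-\lambda_0)^n(\lambda-K)^{-1}$$
is a nonzero positive operator of finite rank with $KP=\lambda_0P$. If $n=1$, it is a projection onto $\ker(K-\lambda_0)$. If $n\ge2$, then $P^2=0$. By Lemma 1, this applies to positive dominated operators.

*The spectral radius $\lambda_0$ of $M$ equals $\rho$.* Indeed, $\mathbf EW_{n+1}=\langle k\rangle[\mathbf 1_S,M^n\mathbf 1_S]$, so $\rho\le\lambda_0$. If $\lambda_0>0$, take $f\ge0$ with $Pf\neq0$. Since $P$ is symmetric, $[P\mathbf 1_S,f]=[\mathbf 1_S,Pf]>0$, and so $[\mathbf 1_S,P\mathbf 1_S]>0$. Hence $\sum_n\lambda^{-n}\mathbf EW_n$ is unbounded as $\lambda\downarrow\lambda_0$, which gives $\rho\ge\lambda_0$.

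### C. A local rule cannot sustain a single line

We say that an edge is *in* a set of types when its type belongs to that set.

**Lemma 3.** *There is no set $A$ with $m(A)>0$ such that, almost surely, every edge in $A$ has exactly one child in $A$.*

*Proof.* Suppose $A$ exists, and fix $k\notin\{0,2\}$ with $p_k>0$. Let $\mathcal F_n$ record the marks and degrees within distance $n$ of $o$. The event $\mathcal E$ that some edge leaving $o$ is in $A$ belongs to $\mathcal F_{r+1}$ and has positive probability. The set $A$ has two properties:

(i) Almost surely on $\{\deg o=k\}$, some edge entering $o$ is not in the set.

(ii) Almost surely on $\mathcal E$, some edge from distance $r+1$ to distance $r+2$ is in the set.

Property (ii) follows by passing repeatedly to the child in $A$. If (i) failed, the set $O$ of edges leaving $o$ and lying in $A$ would satisfy $|O\setminus\{e\}|=1$ for all $k$ edges $e$ leaving $o$. This is possible only for $k=2$.

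We now remove one layer at a time, starting from $A_r=A$ and keeping $\mathcal E$ fixed. Suppose $A_j$ satisfies (i) and (ii) and depends only on $(x_{\le j},y_{\le j})$, where $j\ge0$. Define:

- $A'$, the set of $(x_{\le j},y_{\le j-1})$ for which almost every choice of the layer $y_j$ gives a point of $A_j$;
- $A_{j-1}$, the set of $(x_{\le j-1},y_{\le j-1})$ for which the layer $x_j$ gives a point of $A'$ with positive probability.

Up to null sets, $A'\subset A_j$ and $A'\subset A_{j-1}$.

Condition on $\mathcal F_{r+1+j}$. For the finitely many edges in (ii), this determines $(x_{\le j},y_{\le j-1})$, and their layers $y_j$ are fresh and independent. If none of these edges is in $A'$, then with positive conditional probability none is in $A_j$. Thus $A'$ satisfies (ii), and so does $A_{j-1}$.

Next condition on $\mathcal F_j$. For the edges entering $o$, this determines $(x_{\le j-1},y_{\le j-1})$, and their layers $x_j$ are fresh and independent. If all these edges are in $A_{j-1}$, then with positive conditional probability all are in $A'$, and hence in $A_j$. Thus $A_{j-1}$ satisfies (i).

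The final set $A_{-1}$ depends on nothing, so it is either empty or the whole space. The first case contradicts (ii), and the second contradicts (i). ∎

**Lemma 4.** *Let $0\le f\in B$ be nonzero, and let $A=\{f>0\}$. If $Mf\ge f$ on $A$, then $Q(f,f)>0$ on a non-null subset of $A$.*

*Proof.* Otherwise, almost surely, an edge in $A$ has at most one child in $A$. Put $K=\mathbf 1_AM\mathbf 1_A$ and $K^*=\mathbf 1_{JA}M\mathbf 1_{JA}$. Then $K\mathbf 1_A\le\mathbf 1_A$ and $[K^*g,h]=[g,Kh]$. Since
$$[K^{*n}\mathbf 1_{JA},f]=[\mathbf 1_{JA},K^nf]\ge\int f\,dm>0,$$
the operator $K^*$ has spectral radius $\lambda\ge1$. Let $g\ge0$ be a corresponding eigenfunction, and put $A'=\{t:g(Jt)>0\}\subset A$.

The relation $\lambda[g,\mathbf 1_A]=[g,K\mathbf 1_A]\le[g,\mathbf 1_A]$ forces $\lambda=1$ and $K\mathbf 1_A=1$ on $A'$. Also $[g,K\mathbf 1_{A\setminus A'}]=[g,\mathbf 1_{A\setminus A'}]=0$. Hence every edge in $A'$ has exactly one child in $A$, and that child is in $A'$. This contradicts Lemma 3. ∎

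### D. The leading eigenspace

Call $\Omega\subset S$ *hereditary* if, almost surely, the open children of edges in $\Omega$ are in $\Omega$. If $\psi\ge0$ and $M\psi=\rho\psi$ with $\rho>0$, then $\Omega(\psi)=\{t:\psi(Jt)>0\}$ is hereditary, because
$$[\psi,M\mathbf 1_{S\setminus\Omega(\psi)}]=\rho[\psi,\mathbf 1_{S\setminus\Omega(\psi)}]=0.$$

**Lemma 5.** *If $\rho\ge1$, then $\rho$ is a simple pole of the resolvent of $M$. Its eigenspace has a basis $\psi_1,\dots,\psi_\ell\ge0$ such that*
$$[\psi_a,\psi_b]=\delta_{ab},\qquad Pf=\sum_a[\psi_a,f]\psi_a,\qquad [\psi_a,Q(\psi_b,\psi_c)]=\tau_a\delta_{ab}\delta_{ac}, \tag{5}$$
*with $0<\tau_a<\infty$.*

*Proof.* Let $\psi\ge0$ be any nonzero eigenfunction for $\rho$. By Lemma 4 and (3), with positive probability two distinct edges leaving $o$ have $\psi>0$. Hence
$$\rho[\psi,\psi]=[\psi,M\psi]>0.$$
It follows that $f=\psi\mathbf 1_{\Omega(\psi)}$ is nonzero. By heredity, $Mf=\rho f$ on $\Omega(\psi)$. A second use of Lemma 4 gives $[\psi,Q(\psi,\psi)]>0$. This number is finite because $Q(\psi,\psi)\le CV^2$.

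Suppose the pole had order at least two. Choose $h\ge0$ with $\psi=Ph\ne0$. Then $[\psi,\psi]=[h,P^2h]=0$, a contradiction.

So $P$ is a positive projection. Its real range is a finite-dimensional Archimedean vector lattice, with supremum $P(\max(f,g))$. Such a lattice is isomorphic to $\mathbb R^\ell$ [20]. Thus it has a basis $\psi_a$ whose nonnegative combinations are exactly its nonnegative elements.

The Gram matrix $G_{ab}=[\psi_a,\psi_b]$ is invertible. Indeed, if an eigenfunction $f$ is orthogonal to the eigenspace, then $[f,h]=[f,Ph]=0$ for all $h$, so $f=0$. The $a$th coordinate of $Ph$ is $[\sum_b(G^{-1})_{ab}\psi_b,h]$, and it is nonnegative for every $h\ge0$. Hence $\sum_b(G^{-1})_{ab}\psi_b\ge0$, and $G^{-1}$ has nonnegative entries.

For $a\ne b$ we obtain $0=(GG^{-1})_{ab}\ge G_{aa}(G^{-1})_{ab}$, with $G_{aa}>0$. So $G$ is diagonal, and we normalize it to the identity.

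Finally, $[\psi_a,M\psi_b]=0$ for $a\neq b$. By (3), almost surely no two distinct edges leaving $o$ have $\psi_a>0$ and $\psi_b>0$ respectively. The mixed cubic terms therefore vanish. ∎

Write $\Omega_a=\Omega(\psi_a)$ and $b_a=\int\psi_a\,dm>0$. By (5), $\psi_b=0$ on $\Omega_a$ for $b\ne a$, while $\psi_a$ is not null on $\Omega_a$. We record two consequences.

**(A)** *If $0\le f\in B$ and $Mf\ge\rho f$, then $f\le Pf$. On each $\Omega_a$, we have $Mf=\rho f$ and $f=[\psi_a,f]\psi_a$.*

Indeed, $f\le(\lambda-\rho)(\lambda-M)^{-1}f$ for $\lambda>\rho$, so $f\le Pf$. The nonnegative functions $Pf-f$ and $Mf-\rho f$ pair to zero with $\psi_a$, so they vanish on $\Omega_a$.

**(B)** *If $\Lambda$ is hereditary and $\int_\Lambda\psi_a\,dm>0$, then $\Omega_a\subset\Lambda$.*

Indeed, every $M^n\mathbf 1_{S\setminus\Lambda}$ vanishes on $\Lambda$, and hence so does $P\mathbf 1_{S\setminus\Lambda}$. By (5), this forces $[\psi_a,\mathbf 1_{S\setminus\Lambda}]=0$.

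## III. Behavior at Criticality

### A. The percolation threshold

If $\rho<1$, then $\mathbf E|\mathcal C|=\sum_n\mathbf EW_n<\infty$. Assume from now on that $\rho\ge1$. With Theorem 2(b) in mind, keep each open edge with probability $q\in(0,1]$. Theorem 1 is the case $q=1$.

For $t\in S$, let $v_q(t)$ be the probability that an edge of type $t$ has infinitely many descendants joined to its head by retained edges. Put $v_q=0$ outside $S$. Then
$$v_q=1-\prod_i(1-qM_iv_q), \tag{6}$$
and $\theta>0$ exactly when $v_q\ne0$.

*For $q=1/\rho$, the only solution of (6) with values in $[0,1]$ is zero.* Any such solution $v$ satisfies $Mv\ge\rho v$. If $v\ne0$, then (A) shows that $f=v\mathbf 1_{\Omega_a}$ is nonzero for some $a$, and that $v=qMv$ on $\Omega_a$. For numbers $x_i\in[0,1]$, the equality $1-\prod(1-x_i)=\sum x_i$ requires that at most one $x_i$ be nonzero. Hence $Q(f,f)=0$ on $\Omega_a$, whereas $Mf=\rho f$ there. This contradicts Lemma 4. In particular, $\theta=0$ when $\rho=1$.

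*For $\mu=q\rho>1$, there is survival.* Start from a type with law $\psi_a(Jt)\,dm/b_a$, and let $Y_n$ be the sum of $\psi_a$ over generation $n$. Then $\mu^{-n}Y_n$ is a martingale with mean $1/b_a$.

Put $\kappa_a=[\psi_a,\psi_a^2]<\infty$, so that $\mathbf EY_0^2=\kappa_a/b_a$. Siblings are conditionally independent. The expected conditional variance of $Y_n$ given generation $n-1$ is therefore at most
$$[\psi_a,(qM)^n\psi_a^2]/b_a=\mu^n\kappa_a/b_a.$$
Thus $\mathbf E(\mu^{-n}Y_n)^2\le\kappa_a/(b_a(1-\mu^{-1}))$. The Cauchy–Schwarz inequality gives
$$[\psi_a,v_q]\ge(1-\mu^{-1})/\kappa_a>0. \tag{7}$$
This proves all of Theorem 1 except (2).

### B. The singularity at $z=1$

In subsections B–D we take $\rho=q=1$. Let $\sigma_e$ be the size of the open cluster of the head of $e$ within its half-tree. For $t\in S$ and $|z|\le1$, put
$$F_z(t)=\mathbf E[z^{\sigma_e}\mid t_e=t],\qquad u=u_z=1-F_z,$$
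and set both functions to zero outside $S$. They are continuous in $z$, and $u_1=0$. The branching property gives
$$F_z=z\Phi,\qquad \Phi=\mathbf 1_S\prod_i(1-M_iu),\qquad |1-M_iu|\le1. \tag{8}$$

For complex numbers with $|1-x_i|\le1$, telescoping gives
$$\Big|1-\prod(1-x_i)\Big|\le\sum|x_i|,\qquad \Big|\prod(1-x_i)-1+\sum x_i\Big|\le\sum_{i<j}|x_i||x_j|.$$
Let $R(u)=\prod_i(1-M_iu)-1+Mu$. Then
$$u-Mu=(1-z)\Phi-R(u),\qquad |R(u)|\le C\|u\|_B^2V^2,\qquad |u|\le|1-z|+M|u|. \tag{9}$$
Iterating the last inequality $N$ times yields $\|u\|_B\le C(|1-z|+\|u\|_L)$.

The following limit will be used repeatedly. If $\epsilon\to0$ and $u/\epsilon$ is bounded in $B$ and tends to $g$ in $L$, then
$$R(u)/\epsilon^2\to\tfrac12Q(g,g)\quad\text{in }L. \tag{10}$$
Indeed, $M|u/\epsilon-g|\to0$ almost everywhere along subsequences. For fixed $t$, the function $R$ is a polynomial in the finitely many numbers $M_iu(t)$, with lowest term $\frac12Q(u,u)$. The bound in (9) supplies domination.

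Define
$$c_a=\sqrt{2b_a/\tau_a},\qquad \Psi=\sum_ac_a\psi_a.$$
For $|z|<1$ and $j=1,2$, let $F_z^{(j)}=(z\partial_z)^jF_z$. For each such $z$, this is a bounded function of $t$. Fractional powers are taken on the principal branch.

**Lemma 6.** *As $z\to1$, the following limits hold in $L$:*
$$\frac{u_z}{(1-z)^{1/2}}\to\Psi,\qquad (1-z)^{1/2}F_z^{(1)}\to\frac\Psi2,\qquad (1-z)^{3/2}F^{(2)}_z\to\frac\Psi4.$$
*The first limit holds in the closed unit disc and the others in the open disc. The first two families are bounded in $B$ near $z=1$.*

*Proof.* In each case it suffices to show that every sequence $z\to1$ has a subsequence with the stated limit.

*The function $u$.* Pairing (9) with $\psi_a$ gives
$$(1-z)[\psi_a,\Phi]=[\psi_a,R(u)],\qquad [\psi_a,\Phi]\to b_a. \tag{11}$$
Hence $|1-z|\le C\|u\|_B^2$, and so $|1-z|\le C\|u\|_L^2$ near $1$. It follows that $\|u\|_B\le C\|u\|_L$ and $\|u-Mu\|_L\le C\|u\|_L^2$.

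By Lemma 2, along a subsequence, $u/\|u\|_L\to\sum_a\xi_a\psi_a\ne0$. Equations (5), (10) and (11) give
$$b_a\,\frac{1-z}{\|u\|_L^2}\to\frac{\tau_a\xi_a^2}2\quad\text{for every }a.$$
Thus $(1-z)/\|u\|_L^2$ has a limit $\kappa\neq0$ with $\operatorname{Re}\kappa\ge0$, and $\xi_a=\pm c_a\sqrt\kappa$. Since $\operatorname{Re}u\ge0$ and $\operatorname{Re}\sqrt\kappa>0$, every sign is positive. This proves the first limit.

*Equations for the derivatives.* Define the dominated operator
$$K_zf=z\sum_iM_if\prod_{j\ne i}(1-M_ju_z).$$
It is symmetric for $[\cdot,\cdot]$ by the argument for (3): each remaining open edge at $o$ contributes a factor $1-u_z$. We have $K_1=M$. Dominated convergence shows that $z\mapsto K_z$ is continuous on the closed disc in the norm from $B$ to $L$.

Differentiating (8) gives
$$F^{(j)}=K_zF^{(j)}+h_j, \tag{12}$$
where
$$h_1=F,\qquad h_2=2F^{(1)}-F+z\sum_{i\ne l}M_iF^{(1)}M_lF^{(1)}\prod_{n\ne i,l}(1-M_nu).$$
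Iterating (12) and using Lemma 1, we find for all $|z|<1$ that
$$\begin{aligned}
\|F^{(1)}\|_B&\le C(1+\|F^{(1)}\|_L),\\
|h_2|&\le C(1+\|F^{(1)}\|_L)^2\,V^2,\\
|F^{(2)}|&\le C\big((1+\|F^{(1)}\|_L)^2+\|F^{(2)}\|_L\big)V^2.
\end{aligned} \tag{13}$$

Put $D_a=(M-K_z)\psi_a/\sqrt{1-z}$. The first limit and the product inequalities show that $|D_a|\le CV^2$ and that $D_a\to Q(\psi_a,\Psi)$ in measure. Pairing (12) with $\psi_a$ and using symmetry gives
$$\sqrt{1-z}\,[D_a,F^{(j)}]=[\psi_a,h_j]. \tag{14}$$

*The first derivative.* For $j=1$, the right side of (14) tends to $b_a$. By (4) and (13), $\|F^{(1)}\|_L\ge|1-z|^{-1/2}/C$ near $1$. Lemma 2 therefore applies to $F^{(1)}/\|F^{(1)}\|_L$ and gives a subsequential limit $\sum_a\xi_a\psi_a\neq0$. By dominated convergence and (5),
$$[D_a,F^{(1)}]/\|F^{(1)}\|_L\to\tau_ac_a\xi_a.$$
Some $\xi_a$ is nonzero, so $\sqrt{1-z}\,\|F^{(1)}\|_L$ has a finite nonzero limit. Equation (14) then identifies the $a$th coordinate of $\lim\sqrt{1-z}\,F^{(1)}$ as $b_a/(\tau_ac_a)=c_a/2$.

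*The second derivative.* The limit just proved gives $\|h_2\|_L=O(|1-z|^{-1})$ and
$$(1-z)[\psi_a,h_2]\to\tfrac14[\psi_a,Q(\Psi,\Psi)]=\tau_ac_a^2/4.$$
By (4), (13) and (14), $\|F^{(2)}\|_L\ge|1-z|^{-3/2}/C$ near $1$. Hence Lemma 2 applies to $F^{(2)}/\|F^{(2)}\|_L$.

This normalized function is bounded by $CV^2$, so (4) again justifies passing to the limit in its pairing with $D_a$. The preceding argument now gives the coordinate $(\tau_ac_a^2/4)/(\tau_ac_a)=c_a/4$. ∎

### C. The rest of the unit circle

Let $\mathcal G_a$ be the set of $\zeta$ with $|\zeta|=1$ such that $|F_\zeta|=1$ on $\Omega_a$. Equivalently, $\zeta^{\sigma_e}$ is almost surely determined by $t_e$ when $t_e\in\Omega_a$. Thus $\mathcal G_a$ is a group, and
$$F_z=F_\zeta F_{z/\zeta}\quad\text{on }\Omega_a,\qquad \zeta\in\mathcal G_a. \tag{15}$$

For $\zeta\in\mathcal G_a$ we have $2\operatorname{Re}[\psi_a,u_\zeta]=[\psi_a,|u_\zeta|^2]$. By Lemma 6, near $1$ the left side has exact order $|1-\zeta|^{1/2}$, while the right side is $O(|1-\zeta|)$. So $1$ is isolated in $\mathcal G_a$. Hence $\mathcal G_a$ is the group of $d_a$th roots of unity, for some $d_a\ge1$.

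**Lemma 7.** *Let $|\zeta|=1$, and let $f\in B$ satisfy $K_\zeta f=f$. On each $\Omega_a$, the modulus $|f|$ is a constant multiple of $\psi_a$. If $f$ vanishes on every $\Omega_a$ with $\zeta\in\mathcal G_a$, then $f=0$.*

*Proof.* Since $|f|\le M|f|$, property (A) gives the first claim and $|f|\le\sum_a[\psi_a,|f|]\psi_a$. It remains to show that $[\psi_a,|f|]>0$ implies $\zeta\in\mathcal G_a$.

On $\Omega_a$ we have $|K_\zeta f|=M|f|$. This forces $|1-M_ju_\zeta|=1$ whenever $M_i\psi_a>0$ for some $i\ne j$. Since $\tau_a>0$, there is a non-null part of $\Omega_a$ on which two indices have $M_i\psi_a>0$. On that part, $\psi_a>0$ and every factor in (8) has modulus one.

The set $\{|F_\zeta|=1\}$ is hereditary by (8). By (B), it therefore contains $\Omega_a$. ∎

**Lemma 8.** *There are integers $s_a$ with the following property. Let $|\zeta|=1$ and $w=1-z/\zeta$. As $z\to\zeta$ in the open disc, $\|F_z^{(1)}\|_B=O(|w|^{-1/2})$, and $w^{3/2}F_z^{(2)}$ converges in $L$ to a function $g$ with*
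$$[g,F_\zeta]=\frac14\sum_{a:\ \zeta\in\mathcal G_a}c_ab_a\zeta^{s_a}.$$
*If $\zeta$ belongs to no $\mathcal G_a$, then $F^{(1)}_z$ and $F^{(2)}_z$ are bounded in $L$ near $\zeta$.*

*Proof.* By (15), $F_z^{(j)}=F_\zeta F^{(j)}_{z/\zeta}$ on each $\Omega_a$ with $\zeta\in\mathcal G_a$. Lemma 6 thus describes $F_z^{(j)}$ on these sets.

Suppose $|w|^{1/2}\|F^{(1)}\|_L\to\infty$ along a sequence. Apply Lemma 2 to $F^{(1)}/\|F^{(1)}\|_L$. The limit is a nonzero fixed point of $K_\zeta$ that vanishes on all these sets, contradicting Lemma 7.

By (13), we now have the bound on $\|F^{(1)}\|_B$ and $\|h_2\|_L=O(|w|^{-1})$. The same argument then bounds $|w|^{3/2}\|F^{(2)}\|_L$. If $\zeta$ lies in no $\mathcal G_a$, both arguments work without the powers of $w$.

By Lemma 2, $w^{3/2}F^{(2)}$ has subsequential limits. Each is fixed by $K_\zeta$ and equals $\frac14c_aF_\zeta\psi_a$ on every $\Omega_a$ with $\zeta\in\mathcal G_a$. By Lemma 7 there is only one such function $g$, which proves convergence.

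To identify $g$, define for $\zeta\in\mathcal G_a$
$$f_a(t)=\psi_a(t)\,\overline{F_\zeta(Jt)}.$$
Let $e$ be open, of type $t$, and let $e_i$ be a child with $\psi_a(t_i)>0$. Then $\bar e_i$ and its open children are in $\Omega_a$. At these edges, $\zeta^{\sigma}=F_\zeta$ almost surely. Adding up the branches of $\bar e_i$ gives
$$F_\zeta(Jt_i)=\zeta\,F_\zeta(Jt)\prod_{j\ne i}(1-u_\zeta(t_j)),$$
with all factors of modulus one. By conditional independence,
$$K_\zeta f_a(t)=\mathbf E\Big[\zeta\sum_if_a(t_i)\prod_{j\ne i}(1-u_\zeta(t_j))\,\Big|\,t\Big]=\overline{F_\zeta(Jt)}\,M\psi_a(t)=f_a(t).$$

On $\Omega_a\cap\{\psi_a>0\}$ we have $g/f_a=\frac14c_aF_\zeta(t)F_\zeta(Jt)$. By Lemma 7, applied to $g-\kappa f_a$, the distance from this ratio to each $\kappa\in\mathbb C$ is constant almost everywhere. The ratio is therefore constant.

By (15), the constant $F_\zeta(t)F_\zeta(Jt)$ is multiplicative in $\zeta\in\mathcal G_a$. So it equals $\zeta^{s_a}$ for some integer $s_a$. Lemma 7 now gives
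$$g=\frac14\sum_{a:\ \zeta\in\mathcal G_a}c_a\zeta^{s_a}f_a.$$
Since $[f_a,F_\zeta]=b_a$, the formula follows. ∎

### D. The cluster size distribution

Given the type of an open edge, the two sides of its cluster are independent. A cluster of $s$ nodes is a tree with average degree $2(s-1)/s$. Unimodularity therefore gives
$$[F_z,F_z]=\frac2{\langle k\rangle}\sum_s\frac{s-1}{s}\,\pi_sz^s.$$
Applying $(z\partial_z)^2$, we obtain
$$H(z):=\frac2{\langle k\rangle}\sum_ss(s-1)\pi_sz^s=2[F_z^{(2)},F_z]+2[F_z^{(1)},F_z^{(1)}].$$
By Lemma 8 and $|F_z|\le1$,
$$H(z)=\sum_a\frac{c_ab_a}2\sum_{\zeta\in\mathcal G_a}\zeta^{s_a}(1-z/\zeta)^{-3/2}+\Delta(z).$$
Here $\Delta$ is analytic in the open disc. It is $o(|z-\zeta|^{-3/2})$ as $z$ approaches any point $\zeta$ of the finite set $\bigcup_a\mathcal G_a$, and it is bounded away from that set.

On the circle $|z|=1-1/s$, we have $|z|^{-s}=O(1)$ and $\oint|z-\zeta|^{-3/2}|dz|=O(s^{1/2})$. Cauchy's formula thus shows that the $s$th coefficient of $\Delta$ is $o(s^{1/2})$.

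The $s$th coefficient of $(1-z/\zeta)^{-3/2}$ is asymptotic to $2\zeta^{-s}\sqrt{s/\pi}$. Also, $\sum_{\zeta\in\mathcal G_a}\zeta^{s_a-s}$ equals $d_a$ if $s\equiv s_a \pmod{d_a}$, and equals zero otherwise. Consequently,
$$\boxed{\;s^{3/2}\pi_s=\sum_{a=1}^\ell d_a\alpha_a\mathbf 1\{s\equiv s_a\bmod d_a\}+o(1),\qquad \alpha_a=\frac{\langle k\rangle\,b_a^{3/2}}{\sqrt{2\pi\tau_a}}.\;} \tag{16}$$
This completes the proof of Theorem 1. ∎

As a check, take a critical network with no pruning. Then $\ell=1$, $\psi_1=1$, $b_1=1$ and $\tau_1=\langle k(k-1)(k-2)\rangle/\langle k\rangle$. Equation (16) returns the known amplitude [5].

### E. Proof of Theorem 2

*Part (a).* Write $M_S=\mathbf 1_S\bar M\mathbf 1_S$. For two rules $S$ and $S'$, the kernels of $M_S^N$ and $M_{S'}^N$ lie between those of $M_{S\cap S'}^N$ and $M_{S\cup S'}^N$. Their distance in $L^1(\eta\otimes\eta)$ is therefore at most
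$$[V,(M_{S\cup S'}^N-M_{S\cap S'}^N)V]\le\sum_{j=0}^N[\bar M^jV,\mathbf 1_{S\triangle S'}\bar M^{N-j}V]\le C\,\eta(S\triangle S').$$
The kernels are bounded by $1$, so $M_{S_\lambda}^N$ is continuous in $\lambda$ in Hilbert–Schmidt norm.

Eigenfunctions with nonzero eigenvalue lie in $B$, so the spectral radius of this operator on $L^2(\eta)$ is $\rho^N$. The spectral radius is continuous on compact operators. Hence $\rho$ is continuous in $\lambda$.

By Theorem 1, $\rho\le1$ below $\lambda_c$, and $\rho>1$ at points arbitrarily close to $\lambda_c$. Thus $\rho=1$ at $\lambda_c$.

*Part (b).* Dilution is a finite-range rule and multiplies $\rho$ by $q$, so $q_c=1/\rho$. Let $\psi_a,b_a,\tau_a$ refer to the undiluted rule. Since the pole is simple, as $q\uparrow q_c$,
$$\mathbf E|\mathcal C|=1+\langle k\rangle q\,[\mathbf 1_S,(I-qM)^{-1}\mathbf 1_S]\sim\frac{\langle k\rangle q_c}{|\varepsilon|}\sum_ab_a^2.$$

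As $q\downarrow q_c$, the function $v=v_q$ decreases to a solution of (6) at $q_c$, which is zero. From $v\le M^Nv$ we get $\|v\|_B\le\|v\|_L$. Equation (6) reads $v=qMv-R(qv)$.

Lemma 2 with $K=q_cM$ gives subsequential limits $v/\|v\|_L\to\sum_a\xi_a\psi_a\neq0$. Pairing the equation with $\psi_a$ gives $\varepsilon[\psi_a,v]=[\psi_a,R(qv)]$.

By (10), $\varepsilon/\|v\|_L$ then has a limit $\kappa\in(0,\infty)$, and $\kappa\xi_a=q_c^2\tau_a\xi_a^2/2$ for every $a$. The bound (7) excludes $\xi_a=0$. Hence
$$\frac{v}{\varepsilon}\to\sum_a\frac{2\psi_a}{q_c^2\tau_a}\quad\text{in }L.$$
Inclusion–exclusion over the edges at $o$, together with (3), gives
$$\theta=\langle k\rangle q\int v\,dm+O([v,Mv])\sim\frac{2\langle k\rangle\,\varepsilon}{q_c}\sum_a\frac{b_a}{\tau_a}.$$

*Part (c).* Choose disjoint finite sets $I_j\subset[2^j,\infty)$ with $\sum_{k\in I_j}k^3p_k\ge1$. Choose $\varphi\in[0,1]$ on $I_j$ so that $\sum_{k\in I_j}k^3p_k\varphi(k)=1$, and set $\varphi=0$ elsewhere. Then $\sum_{k\in I_j}k^2p_k\varphi(k)\le2^{-j}$.

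Discard finitely many of the sets $I_j$, and then raise finitely many values of $\varphi$ continuously. Since $\langle k(k-1)\rangle>\langle k\rangle$, we can arrange that
$$\sum_kk(k-1)p_k\varphi(k)=\langle k\rangle,\qquad \sum_kk^3p_k\varphi(k)=\infty.$$
Keep each node of degree $k$ independently with probability $\varphi(k)$. The offspring number $X=(\deg-1)\mathbf 1\{\text{kept}\}$ has mean one and infinite variance. So $\rho=1$, and all clusters are finite.

For $0<z<1$, let $1-u$ be the generating function of the size of the branch reached along an edge. Its recursion gives
$$\mathbf E[(1-u)^X-1+Xu]\le1-z.$$
By Fatou's lemma, the left side divided by $u^2$ tends to infinity as $u\to0$. Hence $u=o(\sqrt{1-z})$.

Finally, $1-\mathbf Ez^{|\mathcal C|}\le1-z+\langle k\rangle u$. Taking $z=1-1/s$ gives $\mathbf P(|\mathcal C|\ge s)=o(s^{-1/2})$. ∎

## IV. Discussion

The exponent $3/2$ of [6] does not depend on the pruning being uncorrelated. Under (1), a finite-range rule has only three possible outcomes: a finite mean cluster size, an infinite cluster, or the law (16). The rule can move the threshold and change the amplitudes and lattice factors. It can also make several populations of clusters critical at once. By Lemma 5 these populations cannot feed one another, so their contributions add and the exponent stays the same.

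The result concerns the infinite-size limit of networks that are uncorrelated before pruning, and it does not address the critical window of a finite network. It covers every fixed number of rounds of $K$-core pruning, but not the $K$-core itself, whose range is unbounded. A natural next question is how fast the influence of distant nodes must decay for (16) to remain valid.
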